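\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\arraystretch}{1.2}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Exact periodicity of Jordan partitions]{Exact periodicity of Jordan partitions,\\ and the number of deviation vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $r\leq s$, let $\lambda_1\geq\cdots\geq\lambda_r$ be the Jordan block sizes
of the tensor product of unipotent Jordan blocks of sizes $r$ and $s$ in
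characteristic~$p$, and put $\eps(r,s,p)=(\lambda_1-s,\dots,\lambda_r-s)$.
Glasby, Praeger and Xia gave sufficient conditions, called periodicity and
duality, for two such vectors to be equal, or to be negative reverses of each
other. We give conditions that are necessary and sufficient. These yield an
exact formula for the number of vectors with $r$ and $p$ fixed. We also show
that only $O(r)$ vectors of length $r$ occur for more than one prime. We deduce
that the total number of vectors of length~$r$, for which the previous bound
was $2^{r-1}$, is asymptotic to $(\pi^2/6+4\log2-2)\,r^2/\log r$. This solves a
problem of Glasby, Praeger and Xia.
\end{abstract}

\maketitle
\centerline{AMS Subject Classification (2020): 15A69, 15A21, 20C20, 11N05}

\section{Introduction}\label{S:Intro}

Let $J_r$ be the $r\times r$ Jordan block with eigenvalue~$1$ over a field of
prime characteristic~$p$. When $r\leq s$, the matrix $J_r\otimes J_s$ has
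exactly $r$ Jordan blocks. Their sizes $\lambda_1\geq\cdots\geq\lambda_r$ form
the \emph{Jordan partition} $\lambda(r,s,p)$ of~$rs$. The same partition
describes the tensor product of two indecomposable modules for a cyclic
$p$-group, and it was studied in that setting by Green~\cite{G} and
Srinivasan~\cite{S}. Several algorithms compute an individual Jordan partition,
see~\cite{R,II,B3}. Our concern is to decide when two Jordan partitions have
the same shape, and to count the shapes.

Throughout, $r\geq2$ and $p$ is prime, and $1$ is regarded as a $p$-power.
Set $m=\lceil\log_p(r)\rceil$ and $q=p^{m-1}$, and write
\[
  r=aq+c\qquad\textup{where $1\leq a\leq p-1$ and $1\leq c\leq q$.}
\]
The distance from an integer $n$ to the nearest multiple of $d$ is
denoted~$\|n\|_d$.

\begin{definition}\label{D:}
The first two terms below come from~\cite{GPX}. The last two depend on $r$ and~$p$.
\begin{itemize}
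\item[\textup{(a)}] The \textbf{deviation vector} is
  $\eps(r,s,p)=(\lambda_1-s,\dots,\lambda_r-s)$.
\item[\textup{(b)}] The vector $(-\eps_r,\dots,-\eps_1)$ is the
  \textbf{negative reverse} of $(\eps_1,\dots,\eps_r)$.
\item[\textup{(c)}] An integer $s$ is \textbf{stable} if $\|s\|_{p^m}\geq aq$.
\item[\textup{(d)}] A $p$-power $h$ is \textbf{exceptional} if $p$ is odd and
  $|2c-q|\leq h<q$. The number of exceptional $p$-powers is denoted~$\kappa$.
\end{itemize}
\end{definition}

Suppose $s,s'\geq r$. The main theorem of Glasby, Praeger and
Xia~\cite[Theorem~4]{GPX} states that $\eps(r,s',p)$ equals $\eps(r,s,p)$ if
$s'\equiv s\pmod{p^m}$ (\emph{periodicity}), and equals its negative reverse if
$s'\equiv-s\pmod{p^m}$ (\emph{duality}). Barry~\cite{B2} proved that $p^m$ is
the least period. He also found, for $r\leq(p-1)q/2$, a range of values of $s$
in which there is a subperiod $q$ and a further reflection. Our first result
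finds all the coincidences, for all $r$ and~$p$.

\begin{theorem}\label{T:main}
Suppose $2\leq r\leq\min\{s,s'\}$.
\begin{itemize}
\item[\textup{(a)}] \textup{[Exact periodicity]} We have
$\eps(r,s,p)=\eps(r,s',p)$ if and only if one of the following holds:
  \begin{itemize}
  \item[\textup{(i)}] $s\equiv s'\pmod{p^m}$;
  \item[\textup{(ii)}] $s$ and $s'$ are stable, and $s\equiv s'\pmod q$;
  \item[\textup{(iii)}] $s$ and $s'$ are stable, and
    $\{s,s'\}\equiv\{\frac{q-h}{2},\frac{q+h}{2}\}\pmod q$ for some
    exceptional $p$-power~$h$.
  \end{itemize}
\item[\textup{(b)}] \textup{[Exact duality]} The vector $\eps(r,s',p)$ is the
negative reverse of $\eps(r,s,p)$ if and only if one of \textup{(i)--(iii)}
holds with $-s$ in place of~$s$.
\end{itemize}
\end{theorem}

The sufficiency of (i) is the periodicity theorem of~\cite{GPX}, and that of
(ii) is in essence Barry's subperiodicity~\cite[Theorem~2 and \S4]{B2}. The
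sufficiency of (iii) for $h=1$ follows from the classification of the Jordan
partitions that agree with those in characteristic zero, see~\cite{B1,GPX3};
by~\cite[Theorem~5]{GPX} this also covers the case where $h$ divides~$r$.
The remaining cases of (iii) appear to be new. The main content of
Theorem~\ref{T:main} is that the list is complete, and this allows us to count.

\begin{theorem}\label{T:nrp}
The number of different vectors $\eps(r,s,p)$ with $r$ and $p$ fixed, and
$s\geq r$, is
\[
  n_{r,p}=\begin{cases}
    p^m&\textup{if $p\leq 2a$,}\\
    (2a+1)q-1-\kappa&\textup{if $p>2a$.}
  \end{cases}
\]
In particular $r\leq n_{r,p}\leq 3r-4$, and each bound is attained for
infinitely many~$r$.
\end{theorem}

\begin{table}[!ht]
\caption{Some values of $n_{r,p}$.}\label{Tab:nrp}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$r$  &2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
$p=2$&2&4&4&8&8&8&8&16&16&16&16&16\\
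$p=3$&2&3&7&7&8&9&9&9&26&26&25&24\\
$p=5$&2&4&5&5&14&13&13&14&14&24&23&23\\
$p=7$&2&4&6&7&7&7&20&20&19&19&20&20\\ \hline
\end{tabular}
\end{table}

Where does the entry $n_{13,3}=24$ of Table~\ref{Tab:nrp} come from? Here
$p^m=27$, $q=9$, $a=1$ and $c=4$. The stable residues modulo $27$ are
$9,10,\dots,18$, and the exceptional powers are $1$ and~$3$. Condition~(ii)
identifies the residues $9$ and $18$, while (iii) identifies $13$ with $14$,
and $12$ with~$15$. The last of these gives
\[
  \eps(13,15,3)=\eps(13,39,3)=(12,9,9,6,3,3,0,-3,-3,-6,-9,-9,-12).
\]
No other residues are identified, so there are $27-3=24$ vectors.

Now let the prime vary too, and let $n_r$ be the total number of deviation
vectors of length~$r$. Glasby, Praeger and Xia proved that
$n_r\leq2^{r-1}$~\cite[Theorem~6]{GPX}. They asked for the asymptotic size of
$n_r$, and whether $n_r/2^{r-1}$ has a limit~\cite[Problem~16]{GPX}. We know of
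no better bound in the literature. To answer them we need to control the
coincidences between different primes. The next result shows that a deviation
vector nearly always determines the characteristic. All implied constants in
this paper are absolute.

\begin{theorem}\label{T:shared}
The number of deviation vectors of length $r$ that occur for more than one
prime is at least $2r-2$, and is $O(r)$. Moreover,
\[
  n_r=\sum_{p<2r}\bigl(n_{r,p}-2\|r\|_p\bigr)+O(r).
\]
\end{theorem}

\begin{theorem}\label{T:asym}
As $r\to\infty$, we have
\[
  n_r=\left(\frac{\pi^2}{6}+4\log2-2\right)\frac{r^2}{\log r}
      +O\!\left(\frac{r^2}{(\log r)^2}\right).
\]
\end{theorem}

\noindent
The logarithms are natural, and the constant is $2.4175\dots$. In particular
$n_r/2^{r-1}\to0$.

Section~\ref{S:Basic} encodes a deviation vector as a piece of a periodic set
of integers. In Section~\ref{S:exc} we use a reflection symmetry to decide when
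two of these periodic sets are equal. Theorems~\ref{T:main} and~\ref{T:nrp} are
proved in Section~\ref{S:PD}, Theorem~\ref{T:shared} in Section~\ref{S:two},
and Theorem~\ref{T:asym} in Section~\ref{S:count}.

\section{Notation and preliminary results}\label{S:Basic}

We write $n\bmod d$ for the least nonnegative residue of $n$ modulo~$d$.
A \emph{gap} of a set $X\subseteq\Z$ is an open real interval $(i,j)$ where
$i<j$ are consecutive elements of~$X$. Its \emph{length} is $j-i$ and its
\emph{weight} is $i+j$. A gap is \emph{long} if its length is at least~$2$.

Our starting point is a theorem of Iima and Iwamatsu. It is given in the
following form in~\cite[\S4]{GPX2}, and the product below is a reindexing
of~\cite[Eq.~(5)]{GPX}.

\begin{theorem}[\cite{II}, Theorem 2.2.9]\label{T:II}
For $0\leq i\leq r\leq s$, define the integer
\begin{equation}\label{E:delta}
  \delta_i=\prod_{j=1}^{i}\prod_{k=1}^{r-i}\frac{s-i+j+k-1}{j+k-1},
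\end{equation}
and let $B(r,s,p)=\{i\mid 0\leq i\leq r\textup{ and }p\nmid\delta_i\}$, a set
containing $0$ and~$r$. For each gap $(i,j)$ of $B(r,s,p)$, the entries of
$\eps(r,s,p)$ satisfy $\eps_{i+1}=\cdots=\eps_j=r-i-j$.
\end{theorem}

Different gaps have different weights, so $\eps(r,s,p)$ and $B(r,s,p)$
determine each other, by a rule that involves neither $s$ nor~$p$. Taking the
negative reverse corresponds to replacing $B$ by $r-B=\{r-i\mid i\in B\}$.

We shall describe $B(r,s,p)$ by a sieve. Let $\langle x,y\rangle$ denote the
open interval with endpoints $x$ and $y$, in either order; it is empty if
$x=y$. Given integers $u,v$ and a $p$-power $d$, choose $\rho,\sigma\in[0,d]$
with $\rho\equiv u$ and $\sigma\equiv v\pmod d$. The \emph{$d$-intervals} for
$u,v$ are the nonempty translates, by multiples of $d$, of
\begin{equation}\label{E:int}
  \langle\rho,\sigma\rangle\qquad\textup{and}\qquad\langle\rho+\sigma,d\rangle.
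\end{equation}
When $d$ divides $u$, the choices $\rho=0$ and $\rho=d$ give the same
$d$-intervals, and likewise for~$\sigma$. Define
\[
  T_d(u,v)=\{i\in\Z\mid\textup{$i$ lies in no $h$-interval for $u,v$ with
  $h$ a $p$-power and $h\leq d$}\}.
\]
The $1$-intervals are the intervals $(i,i+1)$ with $i\in\Z$, so $T_1(u,v)=\Z$.

\begin{lemma}\label{L:T}
Let $d$ be a $p$-power, and let $T=T_d(u,v)$.
\begin{itemize}
\item[\textup{(a)}] The set $T$ depends only on $u$ and $v$ modulo~$d$, and
  $T=T_d(v,u)=T+d=u+v-T$.
\item[\textup{(b)}] The set $T$ contains $\{0,u,v,u+v\}+d\Z$, and each
  $d$-interval is a gap of~$T$.
\item[\textup{(c)}] Each gap of $T$ is an $h$-interval for some $p$-power
  $h\leq d$. Its length is at most~$h$, and its weight is congruent to $u+v$
  modulo~$h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $x\mapsto\rho+\sigma-x$ preserves the first interval
in~\eqref{E:int} and sends the second to its translate by~$-d$. Hence
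$x\mapsto u+v-x$ permutes the $d$-intervals, and similarly the $h$-intervals
for each~$h$. The other claims are clear from the definition.

(b) Let $h\leq d$ be a $p$-power, and let $\rho,\sigma\in[0,h]$ represent $u,v$
modulo~$h$. By symmetry assume $\rho\leq\sigma$. The points of
$\{0,u,v,u+v\}+h\Z$ in $[0,h]$ are
\[
  0\leq\rho\leq\sigma\leq\rho+\sigma\leq h\qquad\textup{or}\qquad
  0<\rho+\sigma-h\leq\rho\leq\sigma\leq h,
\]
according as $\rho+\sigma\leq h$ or not. In neither case does an $h$-interval
contain one of them. Thus $T$ contains $\{0,u,v,u+v\}+d\Z$, and this set
includes the endpoints of every $d$-interval.

(c) Let $(i,j)$ be a gap of $T$. It meets a $1$-interval, so there is a largest
$p$-power $h\leq d$ such that it meets some $h$-interval~$I$. By maximality, a
point of $T_h(u,v)$ in $(i,j)$ would lie in~$T$. Hence $(i,j)$ is a gap of
$T_h(u,v)$. So is $I$, by~(b), and therefore $(i,j)=I$. The length and weight
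can be read from~\eqref{E:int}.
\end{proof}

\begin{lemma}\label{L:window}
Let $d<D$ be $p$-powers, and suppose $1\leq u\leq pd$. Put $\sigma=v\bmod pd$,
$x=\max\{0,u+\sigma-pd\}$ and $y=\min\{u,\sigma\}$. Then $x\leq y$, both $x$
and $y$ lie in $T_d(u,v)$, and
\[
  T_D(u,v)\cap[0,u]=\{0,u\}\cup\bigl(T_d(u,v)\cap[x,y]\bigr).
\]
\end{lemma}

\begin{proof}
We have $x\leq y$ since $0\leq u,\sigma\leq pd$. Lemma~\ref{L:T}(b) gives
$x,y\in T_d(u,v)$ and $0,u\in T_D(u,v)$. Let $h\geq pd$ be a $p$-power, and
represent $u,v$ modulo $h$ by $u$ and $\sigma_h=v\bmod h$. The only
$h$-intervals meeting $(0,u)$ are $(\sigma_h,u)$ when $\sigma_h<u$, and
$(0,u+\sigma_h-h)$ when $u+\sigma_h>h$. Thus an integer $i\in(0,u)$ avoids the
$h$-intervals if and only if $u+\sigma_h-h\leq i\leq\sigma_h$. For $h=pd$ this
says $x\leq i\leq y$. The conditions for larger $h$ follow from this one,
because $\sigma_h\geq\sigma$ and $\sigma_h-h\leq\sigma-pd$.
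\end{proof}

The integer $\delta_i$ counts the plane partitions in an
$i\times(r-i)\times(s-i)$ box. Its prime divisors are tied to the weak
Lefschetz property by Li and Zanello~\cite{LZ}, and thereby to Han's theorem on
syzygy gaps~\cite{H,M}. The next result is a convenient form of this known
information; compare also the algorithms in~\cite{R,B3}. We include a direct
proof.

\begin{proposition}\label{P:sieve}
If $r\leq s$, then $B(r,s,p)=T_{p^m}(r,s)\cap[0,r]$.
\end{proposition}

\begin{proof}
Fix $i$ with $0\leq i\leq r$. For a $p$-power $d>1$, let $N(t)$ be the number
of pairs $j,k$ in~\eqref{E:delta} with $j+k-1\equiv t\pmod d$, and set
$e_d=N(i-s)-N(0)$. The exponent of $p$ in $\delta_i$ is $\sum_{d>1}e_d$. We
show that $e_d\geq0$, and that $e_d>0$ precisely when $i$ lies in a
$d$-interval for $r,s$. This suffices, since $T_D(r,s)\cap[0,r]$ is the same for
all $p$-powers $D\geq p^m$ by Lemma~\ref{L:window}.

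Let $\alpha,\beta,\gamma\in[0,d)$ be the residues of $i$, $r-i$, $s-i$
modulo~$d$. Discarding $d$ consecutive values of $j$, or of $k$, reduces $N(t)$
by an amount independent of~$t$. To compute $e_d$ we may therefore restrict to
$1\leq j\leq\alpha$ and $1\leq k\leq\beta$. Then $N(t)=|X\cap Y_t|$, where
$X=\{1,\dots,\alpha\}$ and $Y_t=\{t-\beta+1,\dots,t\}$ are viewed as subsets of
$\Z/d\Z$. Now $|X\cap Y_t|\geq\max\{0,\alpha+\beta-d\}$, with equality if and
only if $X$ and $Y_t$ are disjoint or cover $\Z/d\Z$. Equality holds for $t=0$.
Hence $e_d\geq0$, and $e_d=0$ if $\alpha\beta\gamma=0$.

Suppose $\alpha\beta\gamma\neq0$ and take $t=d-\gamma$. The sets $X$ and $Y_t$
are disjoint if and only if $t-\beta\geq\alpha$. The complement
$\{t+1,\dots,t+d-\beta\}$ of $Y_t$ lies in $X$ if and only if
$t+d-\beta\leq\alpha$. Therefore
\begin{equation}\label{E:oct}
  e_d>0\quad\textup{if and only if}\quad
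  \alpha\beta\gamma\neq0\ \textup{ and }\ d<\alpha+\beta+\gamma<2d.
\end{equation}
Put $\rho=r\bmod d$ and $\sigma=s\bmod d$. The condition
$\alpha\beta\gamma\neq0$ says $\alpha\notin\{0,\rho,\sigma\}$. In this case
$\alpha+\beta+\gamma=\rho+\sigma-\alpha+nd$, where $n$ of the two numbers
$\rho,\sigma$ are less than~$\alpha$. The inequalities in~\eqref{E:oct} reduce
to $\alpha<\rho+\sigma-d$ if $n=0$, they always hold if $n=1$, and they reduce
to $\alpha>\rho+\sigma$ if $n=2$. Thus $e_d>0$ if and only if
$0<\alpha<\rho+\sigma-d$, or $\alpha\in\langle\rho,\sigma\rangle$, or
$\rho+\sigma<\alpha<d$. This says that $\alpha$, or equivalently $i$, lies in a
$d$-interval.
\end{proof}

When $r$ and $p$ are understood, we write $B(s)=T_{p^m}(r,s)\cap[0,r]$ for
\emph{every} integer~$s$. This set depends only on $s$ modulo~$p^m$, and
duality says that $B(-s)=r-B(s)$. For $0\leq\sigma<p^m$, Lemma~\ref{L:window}
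gives
\begin{equation}\label{E:B}
\begin{gathered}
  B(\sigma)=\{0,r\}\cup\bigl(T_q(r,\sigma)\cap[x,y]\bigr),\\
  \textup{where}\quad x=\max\{0,r+\sigma-p^m\}\quad\textup{and}\quad
  y=\min\{r,\sigma\}.
\end{gathered}
\end{equation}
In particular, if $0\leq\sigma<r$, then $(\sigma,r)$ is the last gap
of~$B(\sigma)$.

\section{The exceptional pairs}\label{S:exc}

In view of~\eqref{E:B}, we first ask whether $T_q(r,s)$ determines $s$
modulo~$q$. A set that arises from two residues is invariant under two
reflections, and hence has a period smaller than~$q$. For odd $p$ this is very
restrictive.

\begin{proposition}\label{P:exc}
Suppose $p$ is odd and $0\leq\sigma<\sigma'<q$. Then
$T_q(r,\sigma)=T_q(r,\sigma')$ if and only if $\sigma=(q-h)/2$ and
$\sigma'=(q+h)/2$ for some exceptional $p$-power~$h$.
\end{proposition}

\begin{proof}
Suppose both sets equal~$T$. By Lemma~\ref{L:T}(a), $T$ is invariant under
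$x\mapsto r+\sigma-x$, under $x\mapsto r+\sigma'-x$, and under $x\mapsto x+q$.
Hence $T+h=T$, where $h=\gcd(\sigma'-\sigma,q)$ is a $p$-power less than~$q$.
As $0\in T$, we have $h\Z\subseteq T$, so every $q$-interval for $r,\sigma$ or
for $r,\sigma'$ has length at most~$h$. Taking $\rho=c$ in~\eqref{E:int}, we
see that each of $c$ and $q-c$ is within distance $h$ of both $\sigma$
and~$\sigma'$. Therefore $\sigma'-\sigma$ is $h$ or~$2h$. The second
possibility forces $c=\sigma+h=q-c$, which is impossible as $q$ is odd. Thus
\begin{equation}\label{E:between}
  \sigma'=\sigma+h\qquad\textup{and}\qquad c,\;q-c\in[\sigma,\sigma'].
\end{equation}

Suppose $h\nmid\sigma$. Then $[\sigma,\sigma']$ contains exactly one multiple
of $h$, and it is not an endpoint. This multiple lies in $T$, so it belongs to
neither $\langle c,\sigma\rangle$ nor $\langle c,\sigma'\rangle$. It must
therefore equal~$c$. But then $q-c$ is also a multiple of $h$ in
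$[\sigma,\sigma']$, and again $c=q-c$, a contradiction. Hence $h\mid\sigma$.
By~\eqref{E:between} we have $q/2\in[\sigma,\sigma+h]$. Since $q/h$ is odd,
this gives $\sigma=(q-h)/2$ and $\sigma'=(q+h)/2$. Finally,
$c\in[\sigma,\sigma']$ says that $|2c-q|\leq h$, so $h$ is exceptional.

Conversely, let $h$ be exceptional and let $s=(q\pm h)/2$. We prove that, for
either sign, $T_q(r,s)$ equals $X:=\{0,r\}+h\Z$. Since $h\mid s$, the
$h$-intervals for $r,s$ cover the complement of $X$, so $T_h(r,s)=X$ by
Lemma~\ref{L:T}(b). Let $d$ be a $p$-power with $h<d\leq q$. Then $d$ divides
$(q-d)/2$, so $r$ and $s$ are represented modulo $d$ by $c-(q-d)/2$ and
$(d\pm h)/2$. Both of these lie in $[(d-h)/2,(d+h)/2]$. By~\eqref{E:int}, each
$d$-interval has length at most $h$, with one endpoint in $h\Z$ and the other
in $r+h\Z$. Such an open interval contains no point of~$X$. Hence $T_q(r,s)=X$.
\end{proof}

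\section{Exact periodicity and duality}\label{S:PD}

For stable $s$, the truncation to $[x,y]$ in~\eqref{E:B} removes nothing.

\begin{lemma}\label{L:stable}
If $s$ is stable, then $B(s)=T_q(r,s)\cap[0,r]$.
\end{lemma}

\begin{proof}
Let $\sigma=s\bmod p^m$, so that $aq\leq\sigma\leq(p-a)q$. With $x,y$ as
in~\eqref{E:B}, it suffices to show that each of $(0,x)$ and $(y,r)$ is empty
or is a $q$-interval. If $y<r$, then $y=\sigma$ and $0\leq\sigma-aq<c$, so
$(y,r)=aq+\langle c,\sigma-aq\rangle$ is a $q$-interval. If $x>0$, then
$\tau:=\sigma-(p-a-1)q$ satisfies $q-c<\tau\leq q$ and $x=c+\tau-q$. Hence
$(0,x)=\langle c+\tau,q\rangle-q$ is a $q$-interval.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
We show, for arbitrary integers $s$ and $s'$, that $B(s)=B(s')$ if and only if
one of (i)--(iii) holds. This proves (a), and it proves (b) because
$r-B(s)=B(-s)$. Condition (i) is sufficient by Lemma~\ref{L:T}(a). Conditions
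(ii) and (iii) are sufficient by Lemma~\ref{L:stable} and
Proposition~\ref{P:exc}.

For necessity, suppose that $B(\sigma)=B(\sigma')=B$ where
$0\leq\sigma<\sigma'<p^m$. We first prove that $\sigma$ and $\sigma'$ are
stable. Let $w$ be the largest element of $B\setminus\{r\}$. If $\sigma'<r$,
then \eqref{E:B} gives $\sigma=w=\sigma'$, which is false. Thus $\sigma'\geq r$,
and $B$ contains $T_q(r,\sigma')\cap[x',r]$ where
$x'=\max\{0,r+\sigma'-p^m\}<r$. Both $x'$ and $aq$ lie in $T_q(r,\sigma')$ by
Lemma~\ref{L:T}(b), so $\max\{x',aq\}\in B\setminus\{r\}$. Hence $w\geq aq$.
Either $\sigma\geq r$ or $\sigma=w$, and in both cases $\sigma\geq aq$. By
duality, the same argument applies to the residues $p^m-\sigma'<p^m-\sigma$,
and it gives $p^m-\sigma'\geq aq$. Therefore
\[
  aq\leq\sigma<\sigma'\leq(p-a)q.
\]

So $\sigma$ and $\sigma'$ are stable. Also $p>2a\geq2$, so $p$ is odd. By
Lemma~\ref{L:stable}, the sets $T_q(r,\sigma)$ and $T_q(r,\sigma')$ agree on
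$[0,r]$. They have period $q<r$, so they are equal. Either
$\sigma\equiv\sigma'\pmod q$ and (ii) holds, or Proposition~\ref{P:exc} applies
to their residues modulo $q$ and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:nrp}}]
The stable residues modulo $p^m$ are those with $aq\leq\sigma\leq(p-a)q$.

\textsc{Case $p\leq2a$.} There is at most one stable residue, so
$n_{r,p}=p^m$ by Theorem~\ref{T:main}. Here
$r\leq p^m\leq2aq\leq2r-2\leq3r-4$.

\textsc{Case $p>2a$.} There are $2aq-1$ residues that are not stable. By
Theorem~\ref{T:main}, each gives a vector that comes from no other residue.
The stable residues cover all $q$ classes modulo $q$, and (iii) identifies
$\kappa$ disjoint pairs of these classes. Hence $n_{r,p}=(2aq-1)+(q-\kappa)$.
As $1\leq q-\kappa\leq q$, we have $r\leq2aq\leq n_{r,p}\leq3aq-1\leq3r-4$.

The lower bound is attained when $r=p^m$. The upper bound is attained when
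$r=p+1$ and $p\geq5$, for then $q=p$, $a=c=1$ and $\kappa=0$.
\end{proof}

\section{Which vectors arise for two primes?}\label{S:two}

Fix $r$, and let $\cB_p=\{B(r,s,p)\mid s\geq r\}$, so that $|\cB_p|=n_{r,p}$.
Let $\cS_p$ consist of the members of $\cB_p$ that also lie in $\cB_{p'}$ for
some prime $p'\neq p$. By duality, both families are closed under
$B\mapsto r-B$. Our aim is to determine $\cS_p$ up to a small error.

We need a second formula for $B(\sigma)$ when $2\leq\sigma<r$. Let $d$ be the
$p$-power with $d<\sigma\leq pd$, and note that $d<p^m$. Recall that
$(\sigma,r)$ is a gap of $B(\sigma)$. Applying Lemma~\ref{L:window} with
$u=\sigma$, $v=r$ and $D=p^m$ gives
\begin{equation}\label{E:swap}
\begin{gathered}
  B(\sigma)=\{0,\sigma,r\}\cup\bigl(T_d(r,\sigma)\cap[x,y]\bigr),
  \quad\textup{where}\\
  \rho=r\bmod pd,\qquad x=\max\{0,\sigma+\rho-pd\},\qquad y=\min\{\sigma,\rho\}.
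\end{gathered}
\end{equation}

For $0\leq w\leq r-1$, put $G_w=\{0,1,\dots,w\}\cup\{r\}$. Let $\cG$ be the
family of all the sets $G_w$ and $r-G_w$. The only repetitions are $G_0=r-G_0$
and $G_{r-1}=r-G_{r-1}$, so $|\cG|=2r-2$.

\begin{lemma}\label{L:generic}
If $0\leq w\leq\min\{\|r\|_p,r-1\}$, then $B(w)=G_w$. If $p\geq2r$, then
$\cB_p=\cG$.
\end{lemma}

\begin{proof}
The first claim holds for $w\leq1$ because $(w,r)$ is a gap of $B(w)$. For
$w\geq2$ it follows from~\eqref{E:swap}, where $d=1$, $x=0$ and $y=w$. If
$p\geq2r$, then $\|r\|_p=r$, so $\cG\subseteq\cB_p$. Equality holds since
$n_{r,p}=2r-2$ by Theorem~\ref{T:nrp}.
\end{proof}

For a prime $p<2r$, we have $\|r\|_p\leq p/2<r$. Define
\[
  \cG_p=\{G_w,\;r-G_w\mid 0\leq w\leq\|r\|_p\}\qquad\textup{and}\qquad
  K=K_p=\min\{\sqrt{2r},\,2r/p\},
\]
and note that $K>1$. A repeated part of $\lambda(r,s,p)$ is known to be
divisible by~$p$, see~\cite[Theorem~4]{GPX2}. Lemma~\ref{L:T}(c) is a
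quantitative form of this fact, and we now apply it to two primes at once.

\begin{lemma}\label{L:two}
Suppose $p<2r$ and $B\in\cS_p$.
\begin{itemize}
\item[\textup{(a)}] At most one gap of $B$ has length $K$ or more.
\item[\textup{(b)}] Suppose that $B$ agrees with $T_d(r,v)$ on $[x,x+d]$, where
  $d$ is a $p$-power, $v\in\Z$ and $x\in T_d(r,v)$. Then $v$ is congruent
  modulo $d$ to one of the six numbers $\pm r-1$, $\pm r$, $\pm r+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B=B(r,s,p)=B(r,s',p')$ with $p'\neq p$. Consider two different gaps of
$B$, each of length at least $\ell$ where $\ell\geq2$. Let $\Delta$ be the
absolute difference of their weights, so $0<\Delta<2r$. By
Proposition~\ref{P:sieve} and Lemma~\ref{L:T}(c), there is a $p$-power
$h\geq\ell$ modulo which both weights are congruent to $r+s$. Thus
$h\mid\Delta$. Similarly, some $p'$-power $h'\geq\ell$ divides~$\Delta$. Since
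$h\geq p$ and $hh'\mid\Delta$, we have
\begin{equation}\label{E:Delta}
  p'\mid\Delta\qquad\textup{and}\qquad \ell\max\{\ell,p\}<2r.
\end{equation}

(a) A gap of length at least $K$ is long, and \eqref{E:Delta} shows that the
shorter of two long gaps has length less than~$K$.

(b) Suppose $v$ lies in none of the six classes. Then both intervals
in~\eqref{E:int} have length at least~$2$. As $x+d\Z\subseteq T_d(r,v)$, each
has a translate by a multiple of $d$ that lies in $[x,x+d]$. These two
translates are long gaps of $B$, by Lemma~\ref{L:T}(b). Their weights are
congruent modulo $2d$ to $\rho+\sigma$ and $\rho+\sigma+d$, and both lie
strictly between $2x$ and $2x+2d$. Hence $\Delta=d$. This
contradicts~\eqref{E:Delta}, as $p'$ does not divide~$d$.
\end{proof}

\begin{proposition}\label{P:shared}
If $p<2r$, then $\cG_p\subseteq\cS_p$ and $|\cS_p\setminus\cG_p|\leq16mK$.
\end{proposition}

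\begin{proof}
The inclusion follows from Lemma~\ref{L:generic}. Let
$B=B(s)\in\cS_p\setminus\cG_p$. If $\|s\|_{p^m}\geq r$, then $s$ is stable and
$B=T_q(r,s)\cap[0,r]$ by Lemma~\ref{L:stable}. This set depends only on $s$
modulo~$q$. Lemma~\ref{L:two}(b), with $x=0$ and $d=q$, shows that there are at
most six such sets.

Otherwise $B$ or $r-B$ equals $B(\sigma)$ for some $\sigma$ with
$0\leq\sigma<r$. Then $B(\sigma)\in\cS_p\setminus\cG_p$, so $\sigma>\|r\|_p$ by
Lemma~\ref{L:generic}. We count the possibilities for~$\sigma$. Fewer than $K$
of them exceed $r-K$, so suppose that $\sigma\leq r-K$. The gap $(\sigma,r)$
then has length at least~$K$, so by Lemma~\ref{L:two}(a) every other gap of
$B(\sigma)$ has length less than~$K$. If $\sigma\geq2$, then in the notation
of~\eqref{E:swap} each of $(0,x)$ and $(y,\sigma)$ is empty or is a gap. Hence
\begin{equation}\label{E:short}
  x<K\qquad\textup{and}\qquad\sigma-y<K.
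\end{equation}

\textsc{Case $\sigma\leq p$.} If $\sigma\geq2$, then $d=1$, and \eqref{E:short}
gives $\sigma<\min\{p-\rho,\rho\}+K$. Thus $\sigma<\|r\|_p+K$, and this also
holds if $\sigma=1$. As $\sigma>\|r\|_p$, this case yields fewer than $K$
values of~$\sigma$.

\textsc{Case $\sigma>p$.} Here $d$ is one of the $m-1$ powers
$p,\dots,p^{m-1}$. Fix~$d$. Fewer than $2K$ values satisfy $d<\sigma<d+2K$. For
the others, \eqref{E:short} gives $y-x>d$, so $B(\sigma)$ agrees with
$T_d(r,\sigma)$ on $[x,x+d]$. By Lemma~\ref{L:two}(b), $\sigma$ lies in one of
six classes modulo~$d$. The number of integers of one class with
$d<\sigma\leq\min\{pd,r\}$ is at most
\[
  \min\{p,r/d\}\leq\min\{p,r/p\}\leq K.
\]
So this case yields at most $8(m-1)K$ values of~$\sigma$.

Altogether $|\cS_p\setminus\cG_p|\leq6+2\bigl(2K+8(m-1)K\bigr)\leq16mK$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:shared}}]
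We sum the bound in Proposition~\ref{P:shared} over $p<2r$. If $p>\sqrt{2r}$,
then $m\leq2$ and $K=2r/p$. Moreover $\sum_{\sqrt{2r}<p<2r}1/p=O(1)$, by
Mertens' estimate $\sum_{p\leq t}1/p=\log\log t+O(1)$, see~\cite[Chapter~2]{MV}.
If $p\leq\sqrt{2r}$, then $K=\sqrt{2r}$, and
\[
  \sum_{p\leq\sqrt{2r}}\lceil\log_p(r)\rceil
  \leq\sum_{2\leq n\leq\sqrt{2r}}\left(1+\frac{\log r}{\log n}\right)=O(\sqrt r).
\]
Each range of primes therefore contributes $O(r)$, so
\begin{equation}\label{E:sum}
  \sum_{p<2r}|\cS_p\setminus\cG_p|=O(r).
\end{equation}
Let $\cS$ be the union of all the $\cS_p$. Lemma~\ref{L:generic} gives
$\cS=\cG\cup\bigcup_{p<2r}(\cS_p\setminus\cG_p)$. Hence $|\cS|\geq2r-2$, and
$|\cS|=O(r)$ by~\eqref{E:sum}. A set that occurs, but is not in $\cS$, occurs
for exactly one prime, and this prime is less than~$2r$. Therefore
\[
  n_r=|\cS|+\sum_{p<2r}\bigl(n_{r,p}-|\cG_p|-|\cS_p\setminus\cG_p|\bigr).
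\]
Since $|\cG_p|=2\|r\|_p+O(1)$, the formula follows from~\eqref{E:sum}.
\end{proof}

\section{How many deviation vectors are there?}\label{S:count}

It remains to estimate the sum in Theorem~\ref{T:shared}. We use the prime
number theorem in the form $\pi(t)=\int_2^t du/\log u+O(t/(\log t)^3)$,
see~\cite[Chapter~6]{MV}.

\begin{proof}[Proof of Theorem~\textup{\ref{T:asym}}]
Write $t_p=n_{r,p}-2\|r\|_p$. Theorem~\ref{T:nrp} shows that $t_p=O(r)$, so the
primes $p\leq\sqrt{2r}$ contribute $O(r^{3/2})$ to the sum.

\textsc{Case $r\leq p<2r$.} Here $q=1$ and $a=r-1$, so
$n_{r,p}=\min\{p,2r-2\}=p+O(1)$. As $\|r\|_p=p-r$, we have $t_p=2r-p+O(1)$.

\textsc{Case $\sqrt{2r}<p<r$.} Here $q=p$ and $\kappa\leq1$. Also $p>2a$,
because $2ap<2r<p^2$. Using $c=r-ap$ gives
\begin{align*}
  t_p&=(2a+1)p-2\min\{c,p-c\}+O(1)\\
     &=2r-p+2\max\{0,(2a+1)p-2r\}+O(1),
\end{align*}
where $a$ is determined by $1/(a+1)\leq p/r<1/a$.

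Define functions on $(0,2)$ by $g_0(x)=2-x$ and, for $k\geq1$,
\[
  g_k(x)=\begin{cases}
    (4k+2)x-4&\textup{if $\frac{2}{2k+1}\leq x<\frac1k$,}\\
    0&\textup{otherwise.}
  \end{cases}
\]
For $k\geq1$, we have $0\leq g_k\leq2/k$, and $g_k$ vanishes outside
$[\frac{1}{k+1},\frac1k)$. Hence $f:=\sum_{k\geq0}g_k$ is bounded. In both
cases above $t_p=rf(p/r)+O(1)$, so Theorem~\ref{T:shared} gives
\begin{equation}\label{E:f}
  n_r=r\sum_{\sqrt{2r}<p<2r}f(p/r)+O(r^{3/2}).
\end{equation}

The supremum and the total variation of $g_k$ are both $O(1/(k+1))$. Partial
summation and the prime number theorem therefore give, uniformly in $k$,
\[
  \sum_{\sqrt{2r}<p<2r}g_k(p/r)=\int_{\sqrt{2r}}^{2r}\frac{g_k(t/r)}{\log t}\,dt
  +O\!\left(\frac{r}{(k+1)(\log r)^3}\right).
\]
The sum and the integral both vanish for $k>\sqrt r$, and the errors for
$k\leq\sqrt r$ add up to $O(r/(\log r)^2)$. Substitute $t=rx$. In the range of
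integration $\log(rx)\geq\frac12\log r$, so
$1/\log(rx)=1/\log r+O(|\log x|/(\log r)^2)$. As $f$ is bounded and $|\log x|$
is integrable on $(0,2)$, we obtain
\begin{equation}\label{E:pnt}
  \sum_{\sqrt{2r}<p<2r}f(p/r)=\frac{r}{\log r}\int_0^2f(x)\,dx
  +O\!\left(\frac{r}{(\log r)^2}\right).
\end{equation}

The integral of $g_0$ is $2$. For $k\geq1$, the region under $g_k$ is a
triangle with base $1/(k(2k+1))$ and height $2/k$. Hence
\begin{align*}
  \int_0^2f(x)\,dx&=2+\sum_{k\geq1}\frac{1}{k^2(2k+1)}
  =2+\sum_{k\geq1}\frac1{k^2}-4\sum_{k\geq1}\left(\frac1{2k}-\frac1{2k+1}\right)\\
  &=2+\frac{\pi^2}{6}-4(1-\log2).
\end{align*}
The theorem now follows from \eqref{E:f} and~\eqref{E:pnt}.
\end{proof}

For small $r$, equation~\eqref{E:B} is easy to use by hand.
Table~\ref{Tab:six} treats $r=6$, the first value beyond~\cite[Table~1]{GPX}.
Each entry lists the lengths of the gaps of $B(s)$ from left to right. For
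instance, $213$ stands for $\{0,2,3,6\}$, and so for the vector
$(4,4,1,-3,-3,-3)$. By Theorem~\ref{T:main}, every other value of $s$ gives a
listed entry or its reverse.

\begin{table}[!ht]
\caption{The gap lengths of $B(s)$ for $r=6$.}\label{Tab:six}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$s\bmod p^m$&0&1&2&3&4&5&6&7\\ \hline
$p=2$    &6&15&24 &1113&222  &      &    &\\
$p=3$    &6&15&24 &33  &1212 &      &    &\\
$p=5$    &6&15&114&123 &132  &141   &1131&11121\\
$p=7$    &6&15&114&213 &     &      &    &\\
$p\geq11$&6&15&114&1113&11112&111111&    &\\ \hline
\end{tabular}
\end{table}

The table has five different palindromic entries, and eleven other entries no
two of which are reverses of each other. Hence $n_6=5+2\cdot11=27$. This
corrects the value $24$ in Table~4 of the arXiv version of~\cite{GPX}.

Theorem~\ref{T:shared} determines $n_r$ only up to $O(r)$, because we have
bounded the coincidences between different primes without listing them all.
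This leaves the following problem.

\begin{problem}
Find all solutions of $\eps(r,s,p)=\eps(r,s',p')$ with $p\neq p'$. Is the
number of vectors of length $r$ that occur for more than one prime asymptotic
to~$2r$?
\end{problem}

\end{document}
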